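\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Equation of state of diamond at high pressures from a single phonon frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The pressure-volume relation of diamond is expressed through the frequency
$\omega_S$ of the longitudinal phonon at $L$ that stretches bonds without
turning them. We show that $B=\frac23P+M\omega_S^2/6a$ holds at every pressure
for any bond potential combined with bending, torsion and stretch-bend forces of
any order and any finite range. For a general energy there is an explicit
remainder, which contains only couplings between the lengths of different bonds.
The result is optimal. No finite set of other phonon frequencies, the Raman
frequency included, can replace $\omega_S$, and no finite set of frequencies
fixes the remainder. In diamond the remainder is about 17\% of the ambient bulk
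modulus. If its growth obeys limits that we derive for a class of tight-binding
models, a measurement of $\omega_S(V)$ confines the pressure to $\pm1.2$\% at
150~GPa and $\pm2.5$\% at 600~GPa, without a total-energy calculation or a
secondary gauge. These figures are conditional, and the measurement remains to
be done.
\end{abstract}

\maketitle

\section{Introduction}

Diamond is well suited to serve as a pressure standard. It keeps its structure
far into the megabar range, its thermal pressure at room temperature is small,
and its ambient bulk modulus $B_0$ is accurately known.\cite{Vogel} What a
standard requires in addition is the nonlinear part of the equation of state
(EOS), beginning with $B_0'=(dB/dP)_0$.

Kunc, Loa and Syassen\cite{Kunc} computed the EOS and the Raman frequency up to
600~GPa with two density functionals. They obtained $B_0'=3.65(5)$, and a
comparison with experiment\cite{Occelli} led them to question the ruby scale
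then in use.\cite{Mao86} Later work supports them. Diffusion Monte Carlo gives
$B_0'=3.7(1)$,\cite{Maezono,Nakano} and the ruby scale has been revised
upward.\cite{Shen} Quantum Monte Carlo has also supplied a calibration based on
cubic BN.\cite{Esler} In all these calculations, pressure and phonon frequency
are separate outputs of an approximate energy.

A direct relation between the two would allow the pressure to be obtained from
measured frequencies and volumes. Sound velocities provide such a
relation,\cite{Zha,Ikuta} but they require the long-wavelength limit of more
than one branch. Diamond was proposed as the basis of a pressure scale by
Aleksandrov \textit{et al.},\cite{Aleks} and the closest work to ours is that of
Hu and Mao.\cite{Hu} They build a primary scale on a valence-force relation
between the bulk modulus and the Raman frequency, which they find to agree with
first-principles results within 5.4\%. Angular forces contribute to the Raman
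frequency and not to the bulk modulus, however, so a relation of this kind
depends on what is assumed about them.

We ask how much of the EOS is contained in finitely many phonon frequencies when
nothing is assumed about the angular forces. The answer is complete. One phonon
gives the EOS up to an explicit remainder, and no further frequency removes that
remainder.

Some ingredients are old. For central nearest-neighbor forces our relation
reduces to the formula of Dugdale and MacDonald.\cite{DM} The absence of bending
constants from one frequency at $L$ can be read off particular harmonic force
fields.\cite{Musgrave,McMurry} Deformations that preserve bond directions are
the parallel redrawings of rigidity theory.\cite{Whiteley} The general identity,
the resulting pressure bounds and the proof of optimality are, to our knowledge,
new. We report no measurement or total-energy calculation, and we do not reduce
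the numerical uncertainty of $B_0'$.

\section{Details of the model}

We treat the static lattice and its harmonic vibrations. Let $M$ be the atomic
mass, $a$ the cubic lattice constant, $V=a^3/8$ the volume per atom,
$r=\sqrt3a/4$ the bond length and $x=V_0/V$ the relative density. A subscript 0
marks zero pressure, and mode Gr\"uneisen parameters are
$\gamma=d\ln\omega/d\ln x$. The unit vectors $\bm n_1,\dots,\bm n_4$ point from
an atom of sublattice A to its neighbors on sublattice B. Any three of them are
linearly independent, and
\begin{equation}\label{tetra}
\sum_k\bm n_k=0,\qquad \sum_k\bm n_k\bm n_k^{T}=\tfrac43\,\bm 1 .
\end{equation}

The energy $\Phi$ is a sum over cells of a smooth function of the bond vectors
in a finite cluster. It is invariant under rigid motions and has the symmetry of
the lattice. The size of the cluster and the form of the function are arbitrary.

We call a contribution to $\Phi$ \emph{angular} if it vanishes whenever all
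bonds point along their ideal directions, whatever their lengths. Examples are a
deviation of a bond angle or a dihedral angle from its ideal value, multiplied
by any function of other angles and lengths. If each bond direction in the
cluster function is replaced by the ideal one, we obtain a function of the bond
lengths $r_b$ alone. Every energy therefore splits as
\begin{equation}\label{split}
\Phi=\Phi_{\rm len}(\{r_b\})+\Phi_{\rm ang},
\end{equation}
with $\Phi_{\rm ang}$ angular.

We say that a crystal has \emph{independent bonds} if
$\Phi_{\rm len}=\sum_b\phi(r_b)$ for some function $\phi$. This class includes
the Stillinger-Weber potential\cite{SW} and the carbon potentials of
Tersoff\cite{Tersoff} and Brenner,\cite{Brenner} at volumes where only first
neighbors interact and the bond order depends only on angles.

Removing the bonds parallel to $\bm n_1$ cuts the crystal into puckered (111)
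bilayers. Shifting these rigidly along $\bm n_1$ changes the lengths of the
removed bonds and leaves all bond directions as they were. A Bloch wave of this
form, other than a translation, will be called a \emph{bilayer wave}. There is
one for each nonzero wave vector on the lines $\Gamma L$.

At $L$, bilayer $j$ is shifted by $(-1)^ju\,\bm n_1$. This wave is an eigenmode
for every $\Phi$. Indeed, the displacements at $L$ that are invariant under the
threefold rotation form a two-dimensional space. Inversion through the midpoint
of a bond parallel to $\bm n_1$ splits this space into an even and an odd
vector, and the bilayer wave is the even one. We denote this mode by S and its
frequency by $\omega_S$.

\section{Pressure-volume relationship}

\subsection{Analytical form}

Put $K_{bb'}=\partial^2\Phi_{\rm len}/\partial r_b\partial r_{b'}$ in the
perfect lattice. If the bonds $b$ and $b'$ are parallel, let $\sigma_{bb'}=+1$
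or $-1$ according to whether they are an even or an odd number of layers apart.
Otherwise let $\sigma_{bb'}=0$.

\emph{(I) At every volume,}
\begin{equation}\label{main}
B=\tfrac23P+h+\Delta,\qquad h=\frac{M\omega_S^2}{6a},
\end{equation}
\emph{where}
\begin{equation}\label{rem}
\Delta=\frac1{3a}\sum_{b'\ne b}(1-\sigma_{bb'})K_{bb'} .
\end{equation}
\emph{In particular, $\Delta=0$ for every crystal with independent bonds.}

To prove this, let $E(r)$ be the energy per atom of the perfect lattice. From
$P=-dE/dV$, $B=-V\,dP/dV$ and $9V/r^2=6a$ we have
\begin{equation}\label{Er}
E'/r=-2aP,\qquad E''=6a\left(B-\tfrac23P\right).
\end{equation}
A uniform dilation preserves bond directions, so $\Phi_{\rm ang}$ does not
contribute to $E$. There are two bonds per atom, and hence
$E''=2\sum_{b'}K_{bb'}$.

The mode S also preserves bond directions, at finite amplitude, so
$\Phi_{\rm ang}$ vanishes on it as well. It changes the bonds parallel to
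$\bm n_1$ by exactly $\pm2u$, with alternating sign from layer to layer. There
is half of such a bond per atom. The term linear in $u$ cancels, and the
quadratic term of the energy per atom is
\begin{equation*}
\tfrac12M\omega_S^2u^2=\tfrac12\cdot\tfrac12\,(2u)^2\sum_{b'}\sigma_{bb'}K_{bb'} .
\end{equation*}
Thus $M\omega_S^2=2\sum_{b'}\sigma_{bb'}K_{bb'}$. Subtracting this from $E''$
removes the diagonal term and gives Eqs.~(\ref{main}) and (\ref{rem}).

Since $B=x\,dP/dx$ and $P(1)=0$, Eq.~(\ref{main}) integrates to
\begin{align}
P(x)&=P_S(x)+x^{2/3}\int_1^x\Delta(t)\,t^{-5/3}\,dt,\label{int}\\
P_S(x)&=x^{2/3}\int_1^x h(t)\,t^{-5/3}\,dt .\label{PS}
\end{align}
The function $P_S$ involves only the lattice constant and $\omega_S$. For
independent bonds it is the exact EOS.

\subsection{The remainder}\label{secrem}

In real diamond the length of one bond affects the strength of its neighbors, so
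$\Delta$ does not vanish. Its ambient value is measurable, $\Delta_0=B_0-h_0$.
What has to be supplied is its growth under compression,
$s=d\ln\Delta/d\ln x$.

For interactions of infinite range we take Eq.~(\ref{main}) as the definition of
$\Delta$. It is additive over the terms of the energy. Two kinds of term can be
treated exactly.

The first is any many-body term that is homogeneous of degree $-m$ in the atomic
positions. Its contributions to $P$, $B$ and $h$ all scale as $a^{-m-3}$. Its
remainder therefore has $s=1+m/3$.

The second is the band energy of an orthogonal $sp^3$ Hamiltonian with
nearest-neighbor hopping. We assume that it is half filled and has a gap, and we
neglect the $s$-$p$ splitting. All hopping integrals of bond $b$ are taken to be
proportional to $t_b=f(r_b)$, with an arbitrary smooth $f>0$. At fixed bond
directions the band energy is a minimum of linear functions of the $t_b$. It is
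therefore concave and homogeneous of degree one in them. In the perfect lattice
it equals $\epsilon f(r)$ per atom with a constant $\epsilon$, and its
derivative with respect to each $t_b$ is $\epsilon/2$.

In the mode S the stretched and compressed bonds have
\begin{equation*}
t_b=f\pm2uf'+2u^2f''+O(u^3).
\end{equation*}
The term in $f''$ contributes $\epsilon f''$ to $M\omega_S^2$. This equals the
band contribution to $E''$ and cancels in $\Delta$. The alternating term
contributes $-\chi f'^2/f$, where $\chi$ is constant by homogeneity and
non-negative by concavity. Hence
\begin{equation}\label{band}
\Delta=\frac{\chi f'^2}{6af}\ge0 .
\end{equation}
This remains true when any bond potential and any angular terms are added.

With the local exponents $n=-d\ln f/d\ln r$ and $\nu=d\ln n/d\ln r$,
Eq.~(\ref{band}) gives
\begin{equation}\label{sband}
s=1+\tfrac13n-\tfrac23\nu .
\end{equation}
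A power law has $\nu=0$ and an exponential has $\nu=1$. Harrison's
rule\cite{Harrison} is $n=2$. For $2\le n\le4$ and $0\le\nu\le1$ we obtain
\begin{equation}\label{range}
1\le s\le\tfrac73 .
\end{equation}
Homogeneous terms with $0\le m\le4$ fall in the same range.

\subsection{Bounds on the pressure}

Suppose that over the range of compression considered
\begin{equation}\label{H}
\Delta_0\,x^{s_-}\le\Delta(x)\le\Delta_0\,x^{s_+},
\end{equation}
with $s_+\ge s_->2/3$. This holds whenever $\Delta$ is a sum of non-negative
contributions, each with $s_-\le s\le s_+$. The kernel in Eq.~(\ref{int}) is
positive, so inserting Eq.~(\ref{H}) gives the following.

\emph{(II) Under Eq.~(\ref{H}), and for arbitrary bond potential and angular
forces,}
\begin{equation}\label{bounds}
\Delta_0\,G_{s_-}(x)\le P(x)-P_S(x)\le\Delta_0\,G_{s_+}(x),
\end{equation}
\emph{where $G_s(x)=(x^s-x^{2/3})/(s-\frac23)$.}

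Each bound is attained when $\Delta$ is the corresponding power of $x$.
Differentiating Eq.~(\ref{main}) at $x=1$, with $\kappa=h_0/B_0$, also gives
\begin{equation}\label{Bp}
B_0'=\tfrac23+\kappa\left(2\gamma_S+\tfrac13\right)+(1-\kappa)\,s_0 .
\end{equation}
For $\kappa=1$ this is the Dugdale-MacDonald formula $B_0'=2\gamma_S+1$, now
valid in the presence of arbitrary angular forces.

\subsection{Values for diamond}

Mounet and Marzari\cite{Mounet} give $a_0=6.743$~bohr and $B_0=432$~GPa in the
generalized gradient approximation (GGA). Their longitudinal frequencies at $L$
are 1040 and 1246~cm$^{-1}$.

To decide which is S, we keep only the dominant, first-neighbor part of the
coupling between the sublattices. Let its diagonal and off-diagonal force
constants be $\alpha$ and $\beta$. The Raman mode then has
$M\omega_R^2=8\alpha$, the transverse values of $M\omega^2$ at $X$ differ by
$8\beta$, and S lies above its partner by $8\beta-4\alpha$. The frequencies
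1289~cm$^{-1}$ (Raman) and 1057 and 783~cm$^{-1}$ (at $X$) of
Ref.~\onlinecite{Mounet} give $8\beta\approx0.6\,(4\alpha)$. So S is the lower
mode, LA($L$).

It follows that $h_0=358$~GPa and
\begin{equation*}
\kappa=0.828,\qquad \Delta_0=0.172\,B_0 .
\end{equation*}
The remainder is positive, as Eq.~(\ref{band}) requires. The neutron
value\cite{Warren} of 1029~cm$^{-1}$, as quoted in Ref.~\onlinecite{Mounet},
together with the measured\cite{Vogel} $B_0=444.8$~GPa, gives
$\Delta_0=0.21\,B_0$.

Table~\ref{tab} lists the half-width of the interval (\ref{bounds}) for the
range (\ref{range}) and for a wider range. The half-widths are proportional to
$\Delta_0$, so the neutron value would raise them by about a quarter. As a
reference we use the EOS of Ref.~\onlinecite{Kunc},
\begin{equation}\label{kunc}
P=3B_0X^{-7/2}(1-X)\exp\left[\left(\tfrac32B_0'-3\right)(1-X)\right],
\end{equation}
with $X=x^{-1/3}$, $B_0=444.8$~GPa and $B_0'=3.65$.

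\begin{table}[tb]
\caption{\label{tab}Half-width of the pressure interval (\ref{bounds}), relative
to the reference pressure (\ref{kunc}), for $\Delta_0=0.172B_0$. The last column
is the frequency of S implied by Eqs.~(\ref{main}) and (\ref{kunc}) for
$1\le s\le7/3$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$x$ & $P$ (GPa) & $1\le s\le\frac73$ & $1\le s\le3$ & $\omega_S/\omega_{S0}$\\
\hline
1.10 & 50  & 0.5\% & 0.8\% & 1.14--1.15\\
1.25 & 148 & 1.2\% & 1.8\% & 1.33--1.36\\
1.50 & 370 & 2.0\% & 3.3\% & 1.62--1.68\\
1.70 & 600 & 2.5\% & 4.3\% & 1.84--1.92\\
\end{tabular}
\end{ruledtabular}
\end{table}

For real diamond, Eq.~(\ref{H}) is a hypothesis. We have derived it only for the
terms of Sec.~\ref{secrem}, which omit the $s$-$p$ splitting, orbital overlap
and zero-point motion. It can be tested. With $B_0'=3.65$, Eqs.~(\ref{range})
and (\ref{Bp}) predict
\begin{equation*}
1.39\le\gamma_S\le1.53 ,
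\end{equation*}
and the last column of Table~\ref{tab} extends this prediction to 600~GPa.

\section{Other phonon frequencies}

\subsection{Waves that preserve the bond angles}

We now show that no other phonon can do the work of S. The first step is
geometrical.

\emph{A Bloch wave that changes no bond angle to first order is a translation or
a bilayer wave.}

Consider first a nonzero Bloch field $\bm v$ whose difference across every bond
is parallel to that bond. With $z_k=\exp(ir\,\bm q\cdot\bm n_k)$, this means
\begin{equation}\label{par}
z_k\bm v_B-\bm v_A=c_k\bm n_k,\qquad k=1,\dots,4 .
\end{equation}
For any three indices there are numbers $\mu_k$, not all zero, with
$\sum\mu_k=\sum\mu_kz_k=0$. At least two of them are nonzero.
Equation~(\ref{par}) gives $\sum\mu_kc_k\bm n_k=0$, so $\mu_kc_k=0$ for each of
the three indices. Thus at least two of any three $c_k$ vanish, and we may
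label the bonds so that $c_2=c_3=c_4=0$.

Then $z_2=z_3=z_4$, $\bm v_A=z_2\bm v_B$ and $(z_1-z_2)\bm v_B=c_1\bm n_1$. If
$z_1=z_2$, the field is a translation. Otherwise $\bm v_A$ and $\bm v_B$ are
parallel to $\bm n_1$, and it is a bilayer wave.

Now let $\bm u$ preserve all bond angles. The four bond directions at each atom
then undergo a common infinitesimal rotation $\bm\Omega$, which is a Bloch field
with the same wave vector. The two ends of a bond must turn it in the same way.
Hence the difference of $\bm\Omega$ across the bond is parallel to the bond, and
$\bm\Omega$ satisfies Eq.~(\ref{par}).

Suppose that $\bm\Omega\neq0$. With the labelling above, $z_2=z_3=z_4$, so the
relative displacement $\bm w=z_l\bm u_B-\bm u_A$ is the same for $l=2,3,4$. It
satisfies
\begin{equation}\label{rot}
\bm n_l\times\bm w=r\left[\bm\Omega_A-\bm n_l(\bm n_l\cdot\bm\Omega_A)\right].
\end{equation}
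If $\bm\Omega$ is uniform, this also holds for $l=1$. Summing over the four
bonds with Eq.~(\ref{tetra}) then gives $\frac83r\bm\Omega_A=0$. If $\bm\Omega$
is a bilayer wave, summing over $l=2,3,4$ gives
$-\bm n_1\times\bm w=\frac83r\bm\Omega_A$. The left side is perpendicular to
$\bm n_1$ and the right side is parallel to it, so again $\bm\Omega_A=0$.

In both cases $\bm\Omega=0$, contrary to assumption. Therefore $\bm u$ turns no
bond and itself satisfies Eq.~(\ref{par}), which proves the claim.

\subsection{What finitely many frequencies determine}

Let $D(\bm q)$ be the $6\times6$ force-constant matrix, with eigenvalues
$M\omega^2$. For $\bm q$ strictly between $\Gamma$ and $L$, let $d(\bm q)$ be
its expectation value in the normalized bilayer wave. Angular terms change
neither $d$ nor $\omega_S$.

\emph{(III) Fix a volume and a finite set of wave vectors. By adding an angular
term of finite range, which leaves $P(V)$ unchanged, the eigenvalues at these
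wave vectors can be given any values compatible with symmetry. There are only
three restrictions: the acoustic eigenvalues at $\Gamma$ stay zero, $\omega_S$
is unchanged, and between $\Gamma$ and $L$ the two longitudinal eigenvalues
enclose $d$.}

Enlarge the set so that it is invariant under the cubic group. On it, let
$Y(\bm q)$ be a Hermitian change of $D$ that respects the space group and time
reversal. Assume that $Y$ annihilates translations and has zero expectation
value in every bilayer wave. We first show that an angular term produces this
change.

Let $\Theta(\bm q)$ map a displacement to the first-order changes of the twelve
bond-angle cosines in a cell. Let $\Sigma(\bm q)$ be the same map with the four
bond lengths appended. By the preceding subsection, the kernel of $\Theta$
consists of translations or bilayer waves. A bilayer wave changes a bond length,
so the kernel of $\Sigma$ contains only translations.

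Let $\Pi$ be the orthogonal projector onto the range of $\Theta^\dagger$. The
assumptions on $Y$ imply $(1-\Pi)Y(1-\Pi)=0$, and therefore
\begin{equation*}
Y=Z+Z^\dagger,\qquad Z=\Pi\,Y\left(1-\tfrac12\Pi\right).
\end{equation*}
The range of $Z$ lies in that of $\Theta^\dagger$, and $Z$ annihilates the
kernel of $\Sigma$. Hence $Z=\Theta^\dagger C\,\Sigma$ for some matrix
$C(\bm q)$.

Use phases that are periodic in $\bm q$, and take the solution $C$ of least
norm. Then $C(-\bm q)=C(\bm q)^*$. Trigonometric interpolation gives real
coefficients $c_{ij}(\bm R)$, nonzero for finitely many lattice vectors $\bm R$,
whose Fourier transform equals $C$ on the finite set. Consider
\begin{equation}\label{constr}
\sum_{\bm R\bm R'ij}c_{ij}(\bm R-\bm R')
\left(\cos\theta_{i\bm R}+\tfrac13\right)\xi_{j\bm R'} ,
\end{equation}
where $\xi$ is the deviation of a cosine or a bond length from its value in the
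given lattice. This term is angular. Both factors vanish in the given lattice,
so its force-constant matrix on the set is $Z+Z^\dagger=Y$. Averaging it over
the space group keeps it angular and leaves $Y$ unchanged.

It remains to choose $Y$. For every symmetry multiplet orthogonal to the
translations and bilayer waves, take an arbitrary multiple of its projector.
This covers all levels except the acoustic ones at $\Gamma$, the mode S, and the
longitudinal pair between $\Gamma$ and $L$.

For that pair, take the bilayer wave as the first basis vector. Inversion
combined with time reversal makes the block real,
\begin{equation*}
\begin{pmatrix}d&g\\ g&e\end{pmatrix},
\end{equation*}
and $Y$ may change $e$ and $g$ freely. Any eigenvalues
$\lambda_1\le d\le\lambda_2$ are obtained with $e=\lambda_1+\lambda_2-d$ and
$g^2=(d-\lambda_1)(\lambda_2-d)$. This proves (III).

Two consequences show that (I) is optimal.

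\emph{No formula for $B$ in terms of $V$, $P$ and finitely many frequencies
other than $\omega_S$ holds for all crystals with independent bonds.} By (III)
we may start from such a crystal with $\lambda_1<d<\lambda_2$ at all relevant
wave vectors. Change $\phi''$ slightly at fixed $\phi'$. This changes $B$ but
not $P$, and it preserves the strict inequalities. An angular term then restores
all the chosen frequencies.

\emph{No finite set of frequencies determines $\Delta$.} Add
$k\sum(r_b-r)(r_{b'}-r)$, summed over pairs of bonds that share an atom. By
Eq.~(\ref{rem}) this raises $B$ by $2k/a$. It changes none of $P$, $\omega_S$
and $d$, because a bilayer wave alters only one bond at each atom. By (III), all
other frequencies in the set can be restored.

Information on $\Delta$, such as Eq.~(\ref{H}), is thus unavoidable in any scale
built on finitely many frequencies. Sound velocities escape this conclusion
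because they involve the limit $\bm q\to0$.

\subsection{The Raman mode}

For central nearest-neighbor forces alone,
$M\omega_R^2=\frac83(\phi''+2\phi'/r)$. With $E=2\phi$ and Eq.~(\ref{Er}), this
is the case $\Delta_R=0$ of
\begin{equation}\label{raman}
B=\tfrac43P+\frac{M\omega_R^2}{8a}+\Delta_R .
\end{equation}
It leads to the Vashchenko-Zubarev formula\cite{VZ}
$B_0'=2\gamma_R+\frac53$. A bending energy $\frac12k\,r^2(\delta\theta)^2$ per
angle adds $64k/3$ to $M\omega_R^2$. Since $k$ may be any function of the bond
lengths, the entire curve $\omega_R(V)$ can be changed without changing $P(V)$.

In diamond $\Delta_R$ happens to be small. Ref.~\onlinecite{Kunc} describes the
Raman frequency by
$\omega_R/\omega_{R0}=1+(\gamma_0/\gamma_0')(x^{\gamma_0'}-1)$. With the central
values of the parameters given there, $\Delta_R$ at ambient pressure is
$+21$~GPa in the GGA and $+27$~GPa in the local density approximation. At
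$V=3.35$~\AA$^3$ it is close to $-28$~GPa in both. A remainder that changes sign
cannot be bounded as in Eq.~(\ref{H}).

One may drop $\Delta_R$, normalize Eq.~(\ref{raman}) to $B_0$, and integrate it
with $\gamma_0=1$ and $\gamma_0'=0.8$. The result exceeds Eq.~(\ref{kunc}) by
0.2, 0.7, 2.1 and 3.4\% at the four densities of Table~\ref{tab}. Up to 150~GPa
this is less than our half-widths. It is known, however, only through the
comparison with the calculated EOS.

The agreement does not carry over to silicon. We use rounded literature
values:\cite{Si} $a_0=5.431$~\AA, $B_0=98$~GPa, $B_0'=4.2$ and $\gamma_R=0.98$.
Here S is the upper longitudinal mode at $L$, at 12.6~THz, with a calculated
$\gamma_S\approx1.6$. The Raman formula gives $B_0'=3.6$. Equations
(\ref{range}) and (\ref{Bp}), with $\kappa=0.92$, give 4.0 to 4.1. The mode S
removes most of the discrepancy, though not all of it.

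\section{Remarks on the ruby calibration}

A nominal pressure of 140~GPa on the 1986 ruby scale\cite{Mao86} corresponds to
$\Delta\lambda/\lambda_0=0.060$. On the Ruby2020 scale\cite{Shen} this is
150~GPa, in agreement with the correction of about 11~GPa found in
Ref.~\onlinecite{Kunc}. Ruby2020 is recommended up to 150~GPa, with an estimated
uncertainty of about 2.5\%.

Equation~(\ref{bounds}) offers a separate calibration. It requires the lattice
constant, the ruby shift and the LA($L$) frequency of a hydrostatically loaded
diamond, the last from inelastic x-ray scattering. The only elastic input is the
ambient $B_0$.

A relative error of at most $\varepsilon$ in $\omega_S^2$ shifts the bounds by
at most $\varepsilon(P_S+h_0G_{s_+})$. For the cases in Table~\ref{tab} this is
less than $2\varepsilon P$, so frequencies accurate to 0.1\% add less than
0.4\%. Subject to Eqs.~(\ref{range}) and (\ref{H}), the resulting interval at
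150~GPa would be narrower than the uncertainty of Ruby2020, and the same method
would apply at 600~GPa. We know of no such measurement, and we therefore propose
no new ruby coefficients.

\section{Conclusions}

(1) The bulk modulus of the diamond lattice is given at every pressure by
Eq.~(\ref{main}). All angular forces drop out of this relation. For independent
bonds, a class that includes standard bond-order potentials for carbon, the
single curve $\omega_S(V)$ gives the exact EOS.

(2) No finite set of other frequencies has this property. In particular, a scale
based on the Raman frequency must rely on an assumption about the angular
forces.

(3) The remainder comes only from couplings between different bond lengths, and
no finite set of frequencies determines it. For the band model considered here
it is non-negative and has the closed form (\ref{band}).

(4) Limits on the growth of the remainder give the two-sided bounds
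(\ref{bounds}). For $1\le s\le7/3$ their half-width in diamond is 1.2\% at
150~GPa and 2.5\% at 600~GPa.

(5) Conclusions (1) to (3) are exact for the static lattice within the stated
classes of interactions. The figures in (4) rest on a hypothesis that has not
been established for real diamond. They do not supersede the calculated
$B_0'=3.65(5)$. Measuring $\gamma_S$, predicted to lie between 1.39 and 1.53,
would test that value and the hypothesis together.

\end{document}
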